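\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Locally cyclic extensions with Galois group $\GSp_{2g}(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $g\ge 1$ and every prime $p$, we realise $\GSp_{2g}(p)$ as the Galois group of an extension of $\Q$ having only cyclic decomposition groups. For odd $p$, the same holds for $\GSp_{2g}(\Z/p^k\Z)$. The extensions are division fields of Jacobians. At odd level and over any number field, the roots of unity are the only obstruction to finding such division fields. For $\GL_2(p)$, we also obtain realisations which are linearly disjoint over $\Q$, for a set of primes $p$ of density $15/16$.
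\end{abstract}

\section{Introduction and main results}

A finite Galois extension of number fields is called \textit{locally cyclic} when all of its decomposition groups are cyclic. This is a condition on the ramified primes only.

The condition makes local embedding problems easy to analyse, and it plays this role in Shafarevich's theorem on solvable groups \cite[Theorem 9.6.7]{NSW}. Its consequences for norm-one tori and for intersective polynomials are described in \cite[\S 1]{KK}.

One would like to know which finite groups occur for locally cyclic extensions of $\Q$. Arias-de-Reyna and K\"onig \cite{AK} proved that $\GL_2(p)$ occurs for every prime $p\ge 5$. They found infinitely many such extensions, pairwise linearly disjoint over $\Q(\sqrt{p^\star})$, where $p^\star=(-1)^{(p-1)/2}p$. The group $\GL_2=\GSp_2$ is the first of the groups of symplectic similitudes, and we extend their theorem to the whole series.

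\begin{thm}\label{thm:1}
Let $g\ge 1$ and let $p$ be any prime. Then $\GSp_{2g}(p)$ is the Galois group of infinitely many locally cyclic extensions of $\Q$. If $p$ is odd, then so is $\GSp_{2g}(\Z/p^k\Z)$, for every $k\ge 1$.
\end{thm}

More generally, we determine when a division field of given level over a given number field can be locally cyclic. Let $\chi_N$ be the cyclotomic character modulo $N$, let $\nu$ be the multiplier character of $\GSp_{2g}(\Z/N\Z)$, and let $G_K$ be the absolute Galois group of $K$.

\begin{thm}\label{thm:2}
Let $K$ be a number field, $g\ge1$ and $N\ge 2$. Assume that $N$ is odd, or $N=2$, or $g=1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $K(\zeta_N)/K$ is locally cyclic.
\item $K(A[N])/K$ is locally cyclic for some principally polarised abelian variety $A/K$ of dimension $g$.
\item There are infinitely many $g$-dimensional Jacobians $A/\Q$ for which the extensions $K(A[N])/K$ are locally cyclic, have the largest possible group $\nu^{-1}(\chi_N(G_K))$, and are pairwise linearly disjoint over $K(\zeta_N)$.
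\end{enumerate}
\end{thm}

Our last result concerns linear disjointness. For most $p$, it removes the quadratic field shared by all the extensions of \cite{AK}.

\begin{thm}\label{thm:3}
For odd $p$, the extensions in Theorem \ref{thm:1} can be chosen pairwise linearly disjoint over $\Q(\sqrt{p^\star})$. They can be chosen pairwise linearly disjoint over $\Q$ in the following cases:
\begin{enumerate}[(a)]
\item $p=2$;
\item $g=1$, $p\ge 5$, and at least one of $2,3,5,7$ is a quadratic non-residue modulo $p$.
\end{enumerate}
In these two cases, the group has infinitely many pairwise linearly disjoint locally cyclic realisations over every number field.
\end{thm}

The primes in (b) have density $15/16$, and the first prime $p\ge5$ which is missed is $311$. We have not been able to treat all primes. Doing so would in particular realise $\PGL_2(p)$ over every number field, which to our knowledge is open even without local conditions. We also leave open Theorem \ref{thm:2} for $g\ge 2$ and even $N>2$.

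The first infinite families of nonsolvable locally cyclic extensions, with groups such as $S_5$ and $\PGL_2(7)$, are due to Kim and K\"onig \cite{KK}. K\"onig then treated $\PGL_2(p)$ for a minority of the primes by specialising regular covers (see the account in \cite[\S 1]{AK}). After \cite{AK}, all symmetric groups were obtained by Frei, K\"onig and Tinkov\'a \cite[Theorem A.1]{FKT}. For symplectic groups, the closest results concern tame ramification. Arias-de-Reyna and Vila \cite{AV} treated $g=2$. Bisatt and Dokchitser \cite{BD} used hyperelliptic Mumford curves to treat all $g$, under a Goldbach-type hypothesis.

We take two ideas from \cite{AK}: to start near a Tate curve whose parameter is a high power, and to control the other ramified primes by additive combinatorics. Linear patterns of primes had been applied to specialisations before (see \cite{KK}, where the idea is credited to Bary-Soroker and Schlank), and splitting conditions were added in \cite{FKT}.

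For $g>1$ there is a new difficulty. At a prime of bad reduction, Frobenius acts on the torsion of an abelian variety of dimension $g-1$. This variety depends on the parameters, so congruence conditions on the prime no longer suffice. We therefore start at a totally degenerate curve and release the parameters one at a time. At each step the relevant splitting fields are already fixed, and a theorem of Tao and Ziegler supplies the primes. A second difficulty is that hyperelliptic curves have small monodromy modulo $2$. For $p=2$ we use a family of trigonal curves instead.

Section \ref{sec:Tate} recalls what we need about Tate curves and Mumford curves. Section \ref{sec:spec} contains the specialisation theorem, which applies to any finite group. In Section \ref{sec:constr} we construct the families of curves and deduce Theorems \ref{thm:1} and \ref{thm:2} from Corollary \ref{cor:exist}. Theorem \ref{thm:3} is proved in Section \ref{sec:twist}.

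\section{Tate curves and Mumford curves}\label{sec:Tate}

In this section we work over $\Q((\tau))$. For non-zero $a,b$ in this field, we write $a\approx b$ if $a/b\in 1+\tau\Q[[\tau]]$. In that case $a/b$ is an $N$-th power for every $N$.

\subsection{$N$-torsion of a Tate curve}

\begin{lem}\label{lem:Tate}
Let $E/\Q((\tau))$ be an elliptic curve with split multiplicative reduction. Assume that $1/j(E)\approx\tau^m$ with $N\mid m$. Then $E[N]\cong\mu_N\oplus\Z/N\Z$ as a Galois module.
\end{lem}

\begin{proof}
By Tate's uniformisation \cite{Tate}, $E$ is the curve $E_q=\mathbb{G}_m/q^{\Z}$ with $q\approx 1/j(E)$. A basis of its $N$-torsion is given by $\zeta_N$ and $q^{1/N}$, and we may take $q^{1/N}\in\Q((\tau))$.
\end{proof}

\subsection{$2$-torsion of a Mumford curve}\label{sec:Mumford}

Let $C/\Q((\tau))$ be a curve of genus $g\ge2$ with a semistable model over $\Q[[\tau]]$. Assume that the special fibre is a union of projective lines $X_0,\dots,X_g$ over $\Q$, that $X_{i-1}$ meets $X_i$ in two rational points $P_i,Q_i$, and that there are no other intersections.

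Choose coordinates $T_i$ on $X_{i-1}$ and $T_i'$ on $X_i$, both with a zero at $P_i$ and a pole at $Q_i$. Write the completed local ring of the model at $P_i$ as
\[
\Q[[\tau,u,u']]/(uu'-a_i),\qquad a_i\in\tau\Q[[\tau]],
\]
where $u$ and $u'$ agree to first order with $T_i$ and $T_i'$ on the respective branches. Define $b_i$ in the same way at $Q_i$, using $1/T_i$ and $1/T_i'$. The following is a special case of the uniformisation theory of Mumford \cite{Mum} and of Manin and Drinfeld \cite{MD}; see \cite[Chapter 2]{Lut} for general complete fields.

\begin{thm}\label{thm:MD}
The Jacobian $A$ of $C$ is the analytic quotient of $\mathbb{G}_m^g$ by the group generated by the rows of a symmetric matrix $(q_{ij})$ with entries in $\Q((\tau))^\times$, where
\[
q_{ii}\approx a_ib_i,\qquad
q_{i,i+1}\approx\left(\frac{T_i'(P_{i+1})}{T_i'(Q_{i+1})}\right)^{\pm1},\qquad
q_{ij}\approx 1\quad\text{if }|i-j|>1 .
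\]
In particular, the field of definition of $A[2]$ is generated by the square roots of the $q_{ij}$.
\end{thm}

To read off these leading terms, take the generators of the Schottky group attached to the $g$ cycles of length two in the dual graph. The $i$-th generator has multiplier $\approx a_ib_i$. The period $q_{ij}$ is a product of cross-ratios of the ends of lifts of the $i$-th and $j$-th cycles to the universal covering tree, times the multiplier if $i=j$. Disjoint lifts contribute factors $\approx 1$. Distinct lifts can meet only when $|i-j|=1$. In that case exactly one pair meets, up to deck transformations, and it meets in a single vertex.

\section{A specialisation theorem}\label{sec:spec}

\subsection{The limit representation}\label{sec:limit}

Let $W\subseteq\mathbb{A}^n_\Q$ be the complement of the zero loci of finitely many polynomials in $\Q[s_1,\dots,s_n]$. Assume that each of them is non-zero at the origin and has degree at most one in each variable. We then call $U=W\cap\mathbb{G}_m^n$ a \textit{multilinear base}.

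Let $G$ be a finite group and $\Y\to U$ a $G$-torsor, not necessarily connected. For a field $K$ and $a\in U(K)$, the fibre at $a$ gives a homomorphism $\rho_a\colon G_K\to G$, up to conjugacy.

Put $e=|G|$, and let $W_e$ be the preimage of $W$ under the map $s_i=\sigma_i^e$. By Abhyankar's lemma and purity of the branch locus, the pull-back of $\Y$ extends uniquely to a $G$-torsor $\Y_e$ over $W_e$. Its fibre at the origin gives a homomorphism $\rho_0\colon G_\Q\to G$, which we call the \textit{limit} of $\Y$. The fixed field of its kernel is the \textit{limit field}.

\begin{rem}\label{rem:arc}
Let $\sigma_1,\dots,\sigma_n$ be non-zero elements of the maximal ideal of a power series ring over $\Q$. Then the fibre of $\Y$ at $(\sigma_1^e,\dots,\sigma_n^e)$ is the base change of the fibre of $\Y_e$ at the origin. Indeed, a finite \'etale cover of a complete local ring is determined by its closed fibre.
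\end{rem}

For a place $v$ of $\Q$, let $I_v\subseteq D_v\subseteq G_\Q$ be an inertia group and a decomposition group. Let $M$ be a number field. We say that $\rho\colon G_\Q\to G$ is \textit{$M$-special} at a prime $\ell$ if it is unramified at $\ell$, or if $\ell$ splits completely in $M(\zeta_e)$, $\ell\nmid e$ and $\rho(D_\ell)=\rho(I_\ell)$. In the second case the ramification is tame. Thus $\rho(D_\ell)$ is cyclic in both cases.

We use thin sets in the sense of \cite[Chapter 3]{Serre}.

\begin{thm}\label{thm:spec}
Let $\Y$ be a $G$-torsor over a multilinear base $U$, and let $M$ be a number field. Let $S$ be a finite set of places of $\Q$ containing the primes at which $\rho_0$ ramifies. Outside any given thin set, there is a point $a\in U(\Q)$ such that
\begin{enumerate}[(a)]
\item $\rho_a|_{D_v}$ is conjugate to $\rho_0|_{D_v}$ for all $v\in S$;
\item $\rho_a$ is $M$-special at all primes outside $S$.
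\end{enumerate}
\end{thm}

The arithmetic input is the following result of Tao and Ziegler \cite[Theorem 1.3]{TZ}.

\begin{thm}\label{thm:TZ}
Let $\mathcal{P}$ be a set of primes of positive relative upper density, and let $f_1,\dots,f_r\in\Z[X]$ vanish at $0$. Then there are infinitely many pairs of integers $(u,w)$, with $w>0$, such that $u+f_i(w)\in\mathcal{P}$ for all $i$.
\end{thm}

\subsection{One parameter}

The next lemma allows us to combine Theorem \ref{thm:TZ} with Hilbert's irreducibility theorem.

\begin{lem}\label{lem:thin}
Let $\Theta\subset\Q$ be thin and $c\in\mathbb{R}$. There is a finite non-empty set $H$ of integers greater than $c$ such that only finitely many $t\in\Q$ satisfy $t+H\subseteq\Theta$.
\end{lem}

\begin{proof}
Up to a finite set, $\Theta$ is covered by $r$ sets of the form $\varphi(X(\Q))$, where $X$ is a smooth projective geometrically irreducible curve and $\varphi\colon X\to\mathbb{P}^1$ has degree at least $2$. Let $B$ be the set of all finite branch points of these maps. Choose $H$ with $4r+1$ elements so that the translates $B-h$, for $h\in H$, are pairwise disjoint.

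Suppose that $t+H\subseteq\Theta$. Apart from finitely many $t$, five of the numbers $t+h$ then lie in the same set $\varphi(X(\Q))$. So $t$ lifts to a rational point on the fibre product of the five maps $\varphi-h$. These maps have disjoint branch loci in $\mathbb{A}^1$, which is geometrically simply connected. Hence the fibre product is geometrically irreducible.

Let $d=\deg\varphi$. By the Riemann--Hurwitz formula, the ramification divisor of $\varphi$ has degree at least $d-1$ over $\mathbb{A}^1$. The genus $\gamma$ of the fibre product therefore satisfies
\[
2\gamma-2\ge-2d^5+5d^4(d-1)>0.
\]
By Faltings' theorem \cite{Fal}, each of these finitely many curves has finitely many rational points.
\end{proof}

\begin{prop}\label{prop:line}
Assume $n=1$. Let $M$ be a number field, $S$ any finite set of places and $\Theta\subset\Q$ a thin set. There are a finite set of places $S'\supseteq S$ and a point $a\in U(\Q)\setminus\Theta$ such that $\rho_a|_{D_v}$ is conjugate to $\rho_0|_{D_v}$ for $v\in S'$, and $\rho_a$ is $M$-special outside $S'$.
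\end{prop}

\begin{proof}
In the coordinate $t=1/s_1$ we have $U=\mathbb{A}^1\setminus B$, where $B\subset\Q$ is finite and contains $0$. For $b\in B$, the pull-back of $\Y$ under $t=b+\sigma^e$ extends across $\sigma=0$. Let $F_b$ be the splitting field of its fibre at $\sigma=0$.

Choose $S'\supseteq S\cup\{\infty\}$ so that $e$ and all differences of distinct elements of $B$ are $S'$-units, and so that $\Y$, $\Y_e$ and the torsors just described spread out over the ring of $S'$-integers. Let $\ell\notin S'$ and $t\in\Q\setminus B$. Then the fibre of $\Y$ at $t$ has the following properties.
\begin{enumerate}[(i)]
\item If $v_\ell(t-b)=0$ for all $b\in B$, it is unramified at $\ell$.
\item If $v_\ell(t)<0$, it splits over an unramified extension of $\Q_\ell(t^{-1/e})$.
\item If $v_\ell(t-b)>0$, it splits over $F_b\cdot\Q_\ell((t-b)^{1/e})$.
\end{enumerate}
Indeed, in the three cases, $t$, $t^{-1/e}$ and $(t-b)^{1/e}$ are integral points of the bases of the respective torsors. In case (iii) this point has the same reduction as $\sigma=0$, and Hensel's lemma applies. (See \cite{KLN} for more precise statements of this kind.)

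Fibres of a finite \'etale cover are locally constant over a local field. We may therefore choose a positive integer $m$, whose prime divisors are the primes in $S'$, with the following properties:
\begin{itemize}
\item $e\mid m$ and $mB\subset\Z$;
\item for each prime $\ell\in S'$, every integer congruent to $1$ modulo $m$ is an $e$-th power in $\Z_\ell^\times$;
\item for each prime $\ell\in S'$, the fibres of $\Y_e$ at all points of $m\Z_\ell$ are isomorphic over $\Q_\ell$.
\end{itemize}
Similarly, choose $c>\max B$ such that, for real $t>c$, the fibre of $\Y$ at $t$ is isomorphic over $\mathbb{R}$ to the limit fibre. Let $H$ be given by Lemma \ref{lem:thin} for $c$ and the thin set $\{t\ne0: 1/t\in\Theta\}$.

Let $\mathcal{P}$ be the set of primes outside $S'$ which split completely in $M(\zeta_m)$ and in all $F_b$. It has positive density by Chebotarev's theorem. Theorem \ref{thm:TZ} gives infinitely many pairs $(u,w)$, with $w>0$, such that
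\[
u\in\mathcal{P}\qquad\text{and}\qquad u+(h-b)(mw)^e\in\mathcal{P}\quad\text{for all }h\in H,\ b\in B.
\]
These primes are congruent modulo $w$ and are not all equal, so none of them divides $w$. In particular, the fractions $u/(mw)^e$ are in lowest terms and take infinitely many values. By the choice of $H$, we can fix $(u,w)$ and $h\in H$ such that $t=u/(mw)^e+h$ satisfies $a:=1/t\notin\Theta$. We then have
\[
t-b=\frac{\ell_b}{(mw)^e}\quad\text{with }\ell_b\in\mathcal{P},\qquad\text{for all }b\in B.
\]

Since $t>c$, the assertion holds at $\infty$. For a prime $\ell\in S'$, the number $a=(mw)^e/\ell_0$ is the $e$-th power of an element of $m\Z_\ell$, because $\ell_0\equiv1\pmod m$. So the assertion holds on $S'$.

Now let $\ell\notin S'$. If $\ell=\ell_b$ for some $b$, then $v_\ell(t-b)=1$ and $\ell$ splits completely in $F_b$. By (iii), the fibre splits over the totally ramified extension $\Q_\ell((t-b)^{1/e})$. Hence $\rho_a$ is $M$-special at $\ell$. If $\ell\mid w$, then $v_\ell(t)$ is a negative multiple of $e$. Thus $\Q_\ell(t^{-1/e})$ is unramified, and so is $\rho_a$, by (ii). At all other primes, (i) applies.
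\end{proof}

\subsection{Several parameters}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We use induction on $n$. For $n=1$, apply Proposition \ref{prop:line} and note that $\rho_0$ is unramified at the primes in $S'\setminus S$.

Let $n>1$, and write $s'=(s_1,\dots,s_{n-1})$. The set $U'=\{s'\in\mathbb{G}_m^{n-1}:(s',0)\in W\}$ is a multilinear base. Pull $\Y$ back by $s_n=\sigma^e$, extend it across $\sigma=0$, and restrict it to $\sigma=0$. This gives a $G$-torsor $\Y'$ over $U'$. By uniqueness of the extensions, its limit is again $\rho_0$.

Let $\Theta\subset\Q^n$ be thin. We claim that $\Theta_{a'}=\{x:(a',x)\in\Theta\}$ is thin for all $a'$ outside a thin subset of $\Q^{n-1}$. Up to a hypersurface, for which the claim is clear, $\Theta$ is covered by finitely many sets $\{s: f(s,X)\text{ has a rational root}\}$. Here $f\in\Q[s][X]$ is irreducible and monic of degree at least $2$. By Hilbert's theorem, there is $x_0\in\Q$ such that $f(s',x_0,X)$ is irreducible. For $a'$ outside a thin set, $f(a',x_0,X)$ is then irreducible, and hence so is $f(a',s_n,X)$. This proves the claim.

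By induction, there is $a'\in U'(\Q)$ such that $\Theta_{a'}$ is thin and the fibre $\rho'_{a'}$ of $\Y'$ satisfies (a) and (b). The polynomials defining $W$ have degree at most one in $s_n$ and do not vanish at $(a',0)$. So the line $s'=a'$ meets $U$ in a multilinear base of dimension one. By construction, the restriction of $\Y$ to this line has limit $\rho'_{a'}$.

Proposition \ref{prop:line} now gives $S'\supseteq S$ and a point $a\notin\Theta$ on the line. At the places in $S'$, $\rho_a$ is locally conjugate to $\rho'_{a'}$, and outside $S'$ it is $M$-special. Hence it satisfies (a) and (b).
\end{proof}

\section{Construction of the Jacobians}\label{sec:constr}

Consider a family of smooth projective curves of genus $g$ over a multilinear base, with Jacobian $A$. The bases of $A[N]$ which are symplectic up to a multiplier form a torsor under $G=\GSp_{2g}(\Z/N\Z)$, and $\rho_a$ is the Galois representation on $A_a[N]$. Note that $e=|G|$ is even and divisible by $N$. We will prove the following in three steps.

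\begin{prop}\label{prop:fam}
Let $g$ and $N$ be as in Theorem \ref{thm:2}. There is a family as above whose geometric monodromy group on $A[N]$ is $\Sp_{2g}(\Z/N\Z)$, and whose limit field is
\[
F=\begin{cases}\Q(\zeta_N)&\text{if $g=1$ or $N$ is odd,}\\ \Q(\sqrt{-2})&\text{if $g\ge2$ and $N=2$.}\end{cases}
\]
\end{prop}

\subsection{Genus one}

The curve $y^2+xy=x^3-s$ has discriminant $s(1-432s)$ and $c_4=1$. It is therefore smooth over a multilinear base. Its singular fibres at $s=0$, $1/432$ and $\infty$ have types $\mathrm{I}_1$, $\mathrm{I}_1$ and $\mathrm{II}^*$. The first two give transvections along vanishing cycles $\delta,\delta'$, whose product has trace $2-(\delta\cdot\delta')^2$. The monodromy at a fibre of type $\mathrm{II}^*$ has trace $1$. Hence $\delta\cdot\delta'=\pm1$, and the two transvections generate $\SL_2(\Z)$.

For $s=\tau^e$, the curve has split multiplicative reduction and $1/j\approx\tau^e$. By Lemma \ref{lem:Tate} and Remark \ref{rem:arc}, the limit field is $\Q(\zeta_N)$.

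\subsection{Odd level}

Let $g\ge2$ and let $N$ be odd. We take $2g-1$ parameters $\lambda_1,\dots,\lambda_g,\mu_1,\dots,\mu_{g-1}$, and consider the curve
\begin{equation}\label{eq:hyp}
y^2=x\prod_{i=1}^g(x+c_i)(x+d_i),\qquad c_1=1,\quad d_i=16\lambda_ic_i,\quad c_{i+1}=\mu_id_i.
\end{equation}
In the sequence $c_1,d_1,\dots,c_g,d_g$, the ratio of a term to an earlier one is a constant times a product of distinct parameters. Hence the locus $U$ where the $2g+1$ roots are distinct is a multilinear base.

The space of $2g+1$ distinct ordered points of $\C$ is $U(\C)\times\C\times\C^\times$. By a theorem of A'Campo \cite{AC}, the integral monodromy group of the hyperelliptic family over this space is the principal congruence subgroup of level $2$ in $\Sp_{2g}(\Z)$. This group surjects onto $\Sp_{2g}(\Z/N\Z)$. The factor $\C^\times$ contributes only $\pm1$, so the monodromy group over $U$ has index at most two in $\Sp_{2g}(\Z/N\Z)$. The latter group is generated by transvections, which have odd order. Hence the index is one.

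To find the limit, put $\lambda_i=\sigma^e$ and $\mu_i=\tau^e$, and work over $\kappa((\tau))$, where $\kappa=\Q((\sigma))$. All $c_i$ and $d_i$ are squares in this field. Substitute $x=c_iX$ in \eqref{eq:hyp}. After division by a square constant, the right-hand side reduces modulo $\tau$ to
\[
X^{2(g-i)}\cdot X(X+1)(X+16\sigma^e).
\]
We thus obtain $g$ distinct extensions of the $\tau$-adic valuation to the function field of the curve. Each has as residue field the function field over $\kappa$ of
\[
E\colon Y^2=X(X+1)(X+16\sigma^e).
\]
Every residue curve of positive genus occurs in the stable reduction, and these $g$ curves exhaust the genus. So the stable reduction is of compact type, with Jacobian $E^g$. Reduction gives a Galois-equivariant isomorphism $A[N]\cong E[N]^g$.

The curve $E/\Q((\sigma))$ has split multiplicative reduction, and $1/j(E)\in\sigma^{2e}(1+\sigma\Q[[\sigma]])$. By Lemma \ref{lem:Tate} and Remark \ref{rem:arc}, the limit field is $\Q(\zeta_N)$.

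\subsection{The prime $2$}

Let $g\ge2$ and $N=2$. Put $\alpha_0=1$ and $\alpha_i=-3s_i\alpha_{i-1}$ for $1\le i\le g$. The conditions $\alpha_i\neq0$ and $\alpha_i\ne\pm\alpha_j$, for $i\ne j$, define a multilinear base $U$. Over $U$, consider the smooth projective curve
\[
\widetilde C\colon\quad w^3=\prod_{i=0}^g\frac{z+\alpha_i}{z-\alpha_i},
\]
with the involution $\iota(z,w)=(-z,1/w)$. The curve $\widetilde C$ has genus $2g$, and $\iota$ has two fixed points. So $C=\widetilde C/\iota$ has genus $g$. The function $x=z^2$ has degree three on $C$. Its local monodromy is a transposition at $0$ and $\infty$, and a $3$-cycle at each $x_i=\alpha_i^2$. The next two lemmas complete the proof of Proposition \ref{prop:fam}.

\begin{lem}
The geometric monodromy group $\Gamma$ of the family $C/U$ on $V=H_1(C,\mathbb{F}_2)$ is $\Sp(V)$.
\end{lem}

\begin{proof}
Let $\Delta$ be the set of non-zero $\delta\in V$ such that the transvection along $\delta$ lies in $\Gamma$. It is stable under $\Gamma$, and therefore
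\begin{equation}\label{eq:rule}
\delta,\delta'\in\Delta,\quad\delta\cdot\delta'=1\quad\Longrightarrow\quad\delta+\delta'\in\Delta.
\end{equation}
As transvections generate $\Sp(V)$, it suffices to show that $\Delta=V\setminus\{0\}$.

The map $\alpha_i\mapsto x_i$ makes $U(\C)$ a Galois covering, with group $(\Z/2\Z)^g$, of the moduli space of the marked spheres $(\mathbb{P}^1;0,\infty,x_0,\dots,x_g)$. So the square of any Dehn twist on the marked sphere comes from a loop in $U(\C)$. The monodromy along this loop is the lift of that square to $C$. The lift is unique, because the triple cover has no non-trivial automorphism.

\textit{Step 1: some cycles.} Take a base point with $1=\alpha_0<\alpha_1<\dots<\alpha_g$ real. Over the half-plane $\mathrm{Re}\,x>0$ the cover is cyclic, with the same $3$-cycle at all $x_i$. For $1\le j\le g$, the preimage of a thin disc around the segment $[x_{j-1},x_j]$ is therefore a torus with one boundary component. Its homology is a non-degenerate plane $\Pi_j\subset V$. The three non-zero vectors of $\Pi_j$ are the unions of two of the three lifts of the segment.

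Consider the square of the Dehn twist about the boundary of this disc. Its lift is the identity outside the torus and a non-trivial deck transformation inside. It gives an element $R_j\in\Gamma$ which has order three on $\Pi_j$ and is trivial on $\Pi_j^\perp$.

Clearly $\Pi_j\perp\Pi_k$ if $|j-k|>1$. Around the point above $x_j$, the three lifts of $[x_{j-1},x_j]$ alternate with those of $[x_j,x_{j+1}]$. Hence no non-zero vector of $\Pi_j$ is orthogonal to $\Pi_{j+1}$, and vice versa.

Now take a circle $|x|=r$ with $x_{j-1}<r<x_j$. Its monodromy is odd, hence a transposition. So its preimage has two components, of degrees one and two. Together they bound, so they have the same class $v_j\in V$. The square of the Dehn twist about the circle lifts to a double twist about the first component and a single twist about the second. Thus $\Gamma$ contains the transvection along $v_j$.

The $v_j$ are pairwise orthogonal, and $v_j\perp\Pi_k$ for $k\ne j$. The component of degree one crosses exactly one lift of $[x_{j-1},x_j]$, and crosses it once. Therefore $v_j\in\Delta$, and $v_j$ is orthogonal to exactly one non-zero vector $\pi_j\in\Pi_j$. This vector is the orthogonal projection of $v_j$ to $\Pi_j$. It follows that
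\[
R_jv_j=v_j+\pi_j+R_j\pi_j,\qquad v_j\cdot R_jv_j=1.
\]
By \eqref{eq:rule}, $\pi_j+R_j\pi_j\in\Delta$. Applying $R_j$, we get $\Pi_j\setminus\{0\}\subseteq\Delta$.

\textit{Step 2: a basis.} Choose $u_j\in\Pi_j\setminus\{0,\pi_j\}$. Then $u_j\cdot v_k=1$ exactly when $j=k$. So $V_j=\langle u_1,v_1,\dots,u_j,v_j\rangle$ is non-degenerate of dimension $2j$, and $V_g=V$.

The $v_k$ span a maximal isotropic subspace. Each $\pi_j$ is orthogonal to it, and so lies in it. In particular $\pi_j\cdot\pi_{j\pm1}=0$, which forces $\pi_j\cdot u_{j\pm1}=1$. Pairing $\pi_1$ with the $u_k$ shows that $\pi_1=v_1+v_2$. Successively replacing $u_{j+1}$ by $u_{j+1}+\pi_{j+1}$ where necessary, we arrange that $u_1\cdot u_2=0$ and $u_j\cdot u_{j+1}=1$ for $j\ge2$.

\textit{Step 3: induction.} We show that $V_j\setminus\{0\}\subseteq\Delta$ for $j\ge2$. In the sequence $v_1,u_1,\pi_1,u_2,v_2$, neighbours have product $1$ and all other products vanish. By \eqref{eq:rule}, the $15$ sums of consecutive terms lie in $\Delta$. They are distinct and non-zero, since the only linear relation is $v_1+\pi_1+v_2=0$. This settles $j=2$.

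Assume the claim for some $j$ with $2\le j<g$. Then $\Gamma$ contains $\Sp(V_j)$, acting trivially on $V_j^\perp$. Write $u_{j+1}=d+\xi_0$, with $d\in V_j^\perp$ and $\xi_0\in V_j$. Here $\xi_0\ne0$, because $u_j\cdot u_{j+1}=1$. Put $d'=v_{j+1}$. Then $d'\in V_j^\perp\cap\Delta$, $d\cdot d'=1$ and $V_{j+1}=V_j\oplus\langle d,d'\rangle$.

Let $\xi\in V_j$ be non-zero. By transitivity of $\Sp(V_j)$ we have $d+\xi\in\Delta$, and then $d+d'+\xi\in\Delta$ by \eqref{eq:rule}. Since $\dim V_j\ge4$, we can write $\xi=\xi_1+\xi_2$ with non-zero orthogonal $\xi_1,\xi_2\in V_j$. Three more applications of \eqref{eq:rule} show that
\[
d'+\xi=(d+\xi_1)+(d+d'+\xi_2),\qquad d=(d'+\xi)+(d+d'+\xi)\qquad\text{and}\qquad d+d'
\]
lie in $\Delta$. This accounts for all non-zero vectors of $V_{j+1}$.
\end{proof}

\begin{lem}
The limit field of the family $C/U$ at level $2$ is $\Q(\sqrt{-2})$.
\end{lem}

\begin{proof}
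Put $s_i=\tau^e$ and $\varepsilon=-3\tau^e$, so that $\alpha_i=\varepsilon^i$. The $z$-line has a semistable model whose special fibre is a chain of lines with coordinates $z_i=z/\alpha_i$, for $0\le i\le g$. The branch points $\pm\alpha_i$ specialise to distinct smooth points. Over the $i$-th line, the equation of $\widetilde C$ reduces to
\[
w^3=(-1)^i\,\frac{z_i+1}{z_i-1}.
\]
So the normalisation of this model in $\widetilde C$ is semistable and \'etale over the nodes, and its components are lines with coordinate $w$. Its quotient by $\iota$ is a semistable model of $C$, with components $X_0,\dots,X_g$, each having coordinate $w+1/w$.

Fix $i\ge1$, and put $\xi=z/\alpha_{i-1}$ and $\eta=\alpha_i/z$, so that $\xi\eta=\varepsilon$. At the node $\xi=\eta=0$ we have $(-1)^iw^3=1+2\xi+2\eta+\cdots$. Hence
\[
(-1)^iw=\omega\left(1+\tfrac23\xi+\tfrac23\eta+\cdots\right),\qquad\omega^3=1.
\]
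The involution $\iota$ sends $(\xi,\eta,\omega)$ to $(-\xi,-\eta,\omega^{-1})$. Put $y=(-1)^i(w+1/w)$. Then $X_{i-1}$ and $X_i$ meet in two rational points: $P_i$, where $\omega=1$ and $y=2$, and $Q_i$, where $\omega\ne1$ and $y=-1$. We are in the situation of Section \ref{sec:Mumford}, and we take both $T_i$ and $T_i'$ to be $(y-2)/(y+1)$.

Taking invariants under $\iota$, and expanding $y$ on the two branches, we find the following local parameters:
\[
\begin{array}{llll}
\text{at }P_i: & u=\tfrac4{27}\xi^2, & u'=\tfrac4{27}\eta^2, & a_i=\left(\tfrac4{27}\varepsilon\right)^2;\\[4pt]
\text{at }Q_i: & u=-\tfrac29(\omega-\omega^{-1})\xi,\ & u'=-\tfrac29(\omega-\omega^{-1})\eta,\ & b_i=-\tfrac4{27}\varepsilon.
\end{array}
\]
Thus $a_ib_i=(4\tau^e/9)^3$, which is a square. The points $P_{i+1}$ and $Q_{i+1}$ of $X_i$ are given by $y=-2$ and $y=1$, where $T_i'$ takes the values $4$ and $-1/2$. So $q_{i,i+1}\approx(-8)^{\pm1}$. By Theorem \ref{thm:MD}, the $2$-torsion of the Jacobian generates $\Q(\sqrt{-2})((\tau))$. We conclude by Remark \ref{rem:arc}.
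\end{proof}

\subsection{Choosing the Jacobian}

\begin{cor}\label{cor:exist}
Let $g$, $N$ and $F$ be as in Proposition \ref{prop:fam}. Let $M$ be a number field, and $S$ a finite set of places containing the primes dividing $N$. There is a curve of genus $g$ over $\Q$, with Jacobian $A$, such that the representation $\rho$ on $A[N]$ has the following properties.
\begin{enumerate}[(a)]
\item $\rho(G_M)\supseteq\Sp_{2g}(\Z/N\Z)$ and $\rho(G_\Q)=\GSp_{2g}(\Z/N\Z)$.
\item At each place in $S$, the fields $\Q(A[N])$ and $F$ have the same completions.
\item $\rho$ is $M$-special at all primes outside $S$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the family of Proposition \ref{prop:fam}. The points $a\in U(M)$ for which $\rho_a(G_M)$ does not contain the geometric monodromy group form a thin set. Its intersection with $U(\Q)$ is thin over $\Q$; see \cite[\S\S 3.2--3.3]{Serre}. Now apply Theorem \ref{thm:spec}. Surjectivity of $\rho$ follows from $\nu\circ\rho=\chi_N$.
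\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
In Theorem \ref{thm:2}, (c) clearly implies (b). Since $K(\zeta_N)\subseteq K(A[N])$ by the Weil pairing, (b) implies (a).

Assume (a). Then $KF/K$ is locally cyclic. Apply Corollary \ref{cor:exist} repeatedly, each time with a field $M$ containing $K(\zeta_N)$ and all the division fields found before. Property (a) of the corollary gives the Galois groups and the linear disjointness. Above $S$, the decomposition groups of $K(A[N])/K$ are isomorphic to those of $KF/K$. Elsewhere they are subgroups of the cyclic groups $\rho(D_v)$. This proves (c).

Theorem \ref{thm:1} is the case where $K=\Q$ and $N$ is $2$ or a power of an odd prime, for then $\Q(\zeta_N)/\Q$ is cyclic.
\end{proof}

\begin{rem}
For $N=p$ an odd prime, the extensions of Corollary \ref{cor:exist} are tamely ramified, and at every ramified prime the decomposition group equals the inertia group. Theorem \ref{thm:2} also covers composite levels over $\Q$, such as $N=39$. If $\zeta_N\in K$, it gives linearly disjoint locally cyclic realisations of $\Sp_{2g}(\Z/N\Z)$ over $K$.
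\end{rem}

\section{Linear disjointness via twisting}\label{sec:twist}

To prove Theorem \ref{thm:3}, it suffices to find, for each number field $M$, a surjective $\rho$ with cyclic decomposition groups and with $\rho(G_M)$ as large as claimed. One then lets $M$ contain the base field and all the fields constructed earlier. For $p=2$, Corollary \ref{cor:exist} already does this.

From now on $p$ is odd and $N=p^k$. We write $Z$ for the group of scalar matrices modulo $N$. It is cyclic, and we now denote its order by $n$.

\subsection{Disjointness over a quadratic field}

We adapt the twisting argument of \cite[\S 4.4]{AK}. Take $\rho$ from Corollary \ref{cor:exist}, and let $L$ be the field it cuts out. Choose an odd prime $r$ which splits completely in $LM(\zeta_n)$, and modulo which every prime ramified in $L$ is an $n$-th power. Let $\psi\colon G_\Q\to Z$ be a surjective character of conductor $r$, and put $\rho'=\rho\psi$.

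At the primes ramified in $L$, the character $\psi$ is locally trivial. At $r$ we have $\rho'(D_r)=Z$. At all other primes $\rho'$ is unramified. So all decomposition groups of $\rho'$ are cyclic.

Since $D_r\subseteq G_M$, the group $\rho'(G_M)$ contains $Z$, and hence contains $Z\cdot\rho(G_M)\supseteq Z\cdot\Sp_{2g}(\Z/N\Z)$. In the same way, $\rho'$ is surjective. The subgroup $Z\cdot\Sp_{2g}(\Z/N\Z)$ consists of the elements with square multiplier. As $\nu\circ\rho'=\chi_N\psi^2$, its fixed field is $\Q(\sqrt{p^\star})$. This proves the first assertion of Theorem \ref{thm:3}.

\subsection{Changing the quadratic field}

Let $p$ be as in Theorem \ref{thm:3}(b), and put $G=\GL_2(\Z/N\Z)$ and $\overline G=G/Z$. We first realise $\overline G$. The use of Atkin--Lehner involutions for this purpose goes back to Shih \cite{Shih}; see also \cite[Chapter 5]{Serre}.

\begin{lem}\label{lem:AL}
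There is a geometrically connected $\overline G$-torsor over a multilinear base of dimension one whose limit is the image of $\chi_N\oplus1$ in $\overline G$.
\end{lem}

\begin{proof}
Choose $m\in\{3,7,10\}$ prime to $p$ and having a divisor which is a non-residue modulo $p$. (For $p=5$ and $p=7$, take $m=3$.) Let $X/\Q$ be the compactified coarse moduli curve of elliptic curves $E$ with a cyclic subgroup $C$ of order $m$ and a basis of $E[N]$ up to scalars. It is a $\overline G$-cover of $X_0(m)$, branched only at the cusps and the elliptic points. It has two geometric components, distinguished by the Weil pairing of the basis up to square exponents.

For $d\mid m$, the Atkin--Lehner involution $w_d$ lifts to $X$, by pushing the basis forward along $E\to E/C[d]$. Since scalars act trivially, these lifts give an action of the Atkin--Lehner group $\mathcal W$ on $X$, which commutes with $\overline G$. The lift of $w_d$ raises the Weil pairing to the $d$-th power, so some $w_d$ exchanges the two components. Thus $X/\mathcal W\to X_0(m)/\mathcal W\cong\mathbb{P}^1_\Q$ is a geometrically connected $\overline G$-cover.

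Its branch points are images of cusps, of elliptic points, or of fixed points of some $w_d\ne1$. We check that these images are rational. The cusps form one free orbit of $\mathcal W$. Since $X_0(m)$ has genus zero, each $w_d\ne1$ has exactly two fixed points.
\begin{itemize}
\item For $m=3$, there is a single elliptic point. It is rational and fixed by $w_3$, so the other fixed point is rational too.
\item For $m=7$, the classical Hauptmodul $h$ satisfies $w_7^*h=49/h$, and the elliptic points are given by $h^2+13h+49=0$. In the coordinate $h+49/h$, the images are $\pm14$ and $-13$.
\item For $m=10$, there are two elliptic points and $\mathcal W\cong(\Z/2\Z)^2$. Point stabilisers are cyclic, so every $\mathcal W$-stable pair of points is a single orbit. This applies to the elliptic points and to the fixed points of each $w_d\ne1$. These pairs are Galois-stable, so their images are rational.
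\end{itemize}

Choose a coordinate $s=q+O(q^2)$ on $X_0(m)/\mathcal W$, where $q$ is the usual parameter at the cusp $\infty$. The complement of the branch points in $\mathbb{G}_m$ is a multilinear base. The point $s=\tau^e$ is the image of $(E_q,\mu_m)$ with $q\approx\tau^e$. The fibre above it consists of the bases of $E_q[N]$ up to scalars. Lemma \ref{lem:Tate} and Remark \ref{rem:arc} give the limit.
\end{proof}

Let $M$ be a number field containing $\zeta_{|G|}$. By Lemma \ref{lem:AL}, Theorem \ref{thm:spec} and Hilbert's theorem, there is $\overline\rho\colon G_\Q\to\overline G$ with $\overline\rho(G_M)=\overline G$, which is locally conjugate to the image of $\chi_N\oplus1$ at $2$, $p$ and $\infty$, and is $M$-special elsewhere. The following lemma therefore completes the proof of Theorem \ref{thm:3}.

\begin{lem}
There is a lift $\rho\colon G_\Q\to G$ of $\overline\rho$ such that $\rho(G_M)=G$ and $\rho(D_v)$ is cyclic for all $v$.
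\end{lem}

\begin{proof}
For each place $v$, we first choose a lift $\rho_v$ of $\overline\rho|_{D_v}$ with cyclic image. At $p$ and $\infty$, take a conjugate of $\chi_N\oplus1$. At an unramified prime, including $2$, take an unramified lift. At any other prime $\ell$, the map $\overline\rho|_{D_\ell}$ is totally and tamely ramified. So it factors through the Galois group of $\Q_\ell(\varpi^{1/|G|})/\Q_\ell$ for some uniformiser $\varpi$. This group is cyclic of order $|G|$, since $\ell\equiv1\pmod{|G|}$, and we may lift the image of a generator arbitrarily.

The obstruction in $H^2(G_\Q,Z)$ to lifting $\overline\rho$ is thus everywhere locally trivial. By Poitou--Tate duality \cite[Theorem 8.6.7]{NSW}, the group of such classes is dual to the group of everywhere locally trivial classes in $\Q^\times/\Q^{\times n}$. The latter is trivial, as one sees from valuations and signs. So there is a global lift $\widetilde\rho$.

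Let $\Sigma$ be a finite set of places containing $2$, $p$, $\infty$ and the ramified primes of $\widetilde\rho$. Add to it an odd prime $\ell_0\ne p$ which splits completely in $M$ and has $\overline\rho(D_{\ell_0})=1$. We take $\rho_{\ell_0}$ to be unramified with image $Z$. For $v\in\Sigma$, write $\rho_v=\widetilde\rho\,\psi_v$, and view $\psi_v$ as a character $\Q_v^\times\to Z$. Let $\mathcal U\subset\Q^\times$ be the group of $\Sigma$-units, and put $\theta=\prod_{v\in\Sigma}\psi_v|_{\mathcal U}$.

We look for a global character with these local components, ramified elsewhere only at harmless primes. Let $\Lambda\subset G$ be generated by $Z$ and the subgroup of order $p^2-1$ of a non-split Cartan subgroup. The group $\Lambda$ is cyclic, and it contains elements of non-square determinant. Let $R$ be the set of primes $r\notin\Sigma$ for which $\overline\rho(D_r)$ is contained in a conjugate of $\Lambda/Z$. At such primes, every lift of $\overline\rho$ has a cyclic decomposition group.

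Suppose that $a\in\mathcal U$ is an $n$-th power in $\Q_r$ for all $r\in R$. As $p\ge5$, the image of $\SL_2(\Z/N\Z)$ in $\overline G$ is perfect, and it has index two. So the solvable extension $\Q(\zeta_n,a^{1/n})$ meets the field cut out by $\overline\rho$ in at most its quadratic subfield. The group $\Lambda/Z$ surjects onto the Galois group of that subfield. By Chebotarev's theorem, every element of the Galois group of $\Q(\zeta_n,a^{1/n})$ is then a Frobenius element at infinitely many $r\in R$. Hence $a$ is an $n$-th power in $\Q_\ell$ for almost all $\ell$. By the Grunwald--Wang theorem \cite[Chapter IX, \S 1]{NSW}, either $a\in\mathcal U^n$, or $8\mid n$ and $a\in2^{n/2}\,\mathcal U^n$.

The element $\theta(2^{n/2})\in Z$ has order at most two. Twisting $\rho_2$ by an unramified character of order $n$ multiplies it by the element of order two, and keeps $\rho_2$ unramified. So we may assume that $\theta(2^{n/2})=1$. Then $\theta(a)=1$ for all $a$ as above.

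Since $\mathcal U/\mathcal U^n$ is finite, there is a finite set $R_0\subset R$ such that $\theta$ factors through the image of $\mathcal U$ in $\prod_{r\in R_0}\Z_r^\times/\Z_r^{\times n}$. As $Z$ is an injective $\Z/n\Z$-module, $\theta^{-1}$ extends to this product. Together with the $\psi_v$, the extension defines a character of
\[
\Big(\prod_{v\in\Sigma}\Q_v^\times\times\prod_{r\in R_0}\Z_r^\times\Big)\Big/\,\mathcal U .
\]
This group is the quotient of the id\`ele class group of $\Q$ by the local units outside $\Sigma\cup R_0$. By class field theory, we obtain $\psi\colon G_\Q\to Z$, unramified outside $\Sigma\cup R_0$, with components $\psi_v$ for $v\in\Sigma$.

Put $\rho=\widetilde\rho\,\psi$. Its decomposition groups are cyclic on $\Sigma$ by the choice of the $\rho_v$, and on $R_0$ by the definition of $R$. Elsewhere $\rho$ is unramified. Finally, $\rho(G_M)$ surjects onto $\overline G$ and contains $\rho(D_{\ell_0})=Z$, so it equals $G$.
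\end{proof}

\end{document}
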